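\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\dH}{\mathbb{D}H}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}

\title{Higher derived universal Massey products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M70, 55S20, 16E40, 16E45}
\keywords{Operad, formality, Massey product, filtered model, descent}

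\begin{document}

\begin{abstract}
We extend Muro's derived universal Massey product to a sequence of invariants which decides whether a differential graded operadic algebra is formal. The ground ring is any commutative ring, the homology need not be projective, and the operad need not be Koszul. The $n$th invariant is a derived operadic cohomology class whose indeterminacy is annihilated by $n$. A last invariant lies in a $\lim^1$ set. It is superfluous over $\Q$-algebras, and for homology of finite type over any field. We also prove that formality descends along finite \'etale covers of the ground ring, and that it descends along a field extension, for all algebras, if and only if the extension is separable.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A differential graded associative algebra $A$ over a field is determined up to quasi-isomorphism by a minimal $A$-infinity structure $(H_*(A),m_2,m_3,\dots)$ on its homology. It is formal precisely when this structure can be chosen with $m_n=0$ for all $n\geq3$. The first obstruction is Kadeishvili's class \cite{Kad}
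\[\{m_3\}\in HH^{3,-1}(H_*(A),H_*(A)),\]
known as the universal Massey product. See also \cite{BKS}, and \cite{Dim} for other operads.

Over a commutative ring $\kk$, the homology need not carry a model of $A$. Using derived minimal models \cite{Sag,MM} instead, Muro \cite{Mu} defined a derived universal Massey product in the derived operadic cohomology group
\[\dH^{2,-1}_{\OO}(H_*(A),H_*(A)).\]
Here $\OO$ is a $\kk$-projective Koszul operad, and either $\OO$ is non-symmetric or $\Q\subset\kk$. His main theorem \cite[\S4]{Mu} says that this class is well defined and natural. It vanishes on formal algebras, but also on many others.

A complete obstruction was found by Kaledin \cite{Kal} and Lunts \cite{Lun} in characteristic zero. Its most general form is due to Emprin \cite{E1,E3}, who works with colored operads and properads over a commutative ring; see also \cite{E2} for obstruction sequences built from successive choices. She assumes that the structure of $A$ can be transferred to $H_*(A)$, which already fails for many chain complexes over $\Z/(p^2)$. Under this assumption, the Kaledin class detects the (gauge) formality of $A$ if $\Q\subset\kk$, and its truncations detect formality up to order $n$ if $n!$ is invertible. The same hypotheses, together with finiteness conditions, give faithfully flat descent. She shows in \cite{E3} that descent can fail in positive characteristic.

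In this paper we give a complete set of obstructions which needs neither a transferred structure nor invertible integers. Let $H=H_*(A)$. We define quasi-isomorphism invariants
\[\omega_n(A)\in\frac{\dH^{n+1,-n}_{\OO}(H,H)}{I_n(H)},\qquad n\geq1,\qquad n\cdot I_n(H)=0.\]
Each of them is defined as soon as the previous ones vanish, the indeterminacy $I_n(H)$ only depends on $H$, and $\omega_1(A)$ is Muro's class (Theorem \ref{main} and Proposition \ref{muro}). If they all vanish, there is one more invariant $\omega_\infty(A)$, which is trivial if and only if $A$ is formal. We prove that $\omega_\infty(A)$ is automatically trivial if $\Q\subset\kk$, or if $H$ is degreewise finitely generated and $\kk$ is any field or the ring of $p$-adic integers (Theorem \ref{complete}). It cannot be omitted in general (Example \ref{phantom}).

The case of fields rests on a descent theorem with no hypothesis of finiteness or on the characteristic. If $\kk\to K$ is a separable field extension, possibly transcendental, or a faithfully flat finite \'etale ring map, then
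\[A\text{ is formal}\quad\Longleftrightarrow\quad A\otimes K\text{ is formal}\]
(Theorem \ref{descent}). This covers, for instance, all field extensions of $\mathbb F_p$. For fields the result is optimal, since every inseparable extension admits an associative counterexample with finite-dimensional homology (Theorem \ref{inseparable}).

We first compute derived operadic cohomology from free resolutions (\S\ref{s:res}) and then perturb these resolutions into models of $A$ (\S\ref{s:models}). This method, with its successive obstruction cocycles, is that of Halperin and Stasheff \cite{HS}. It has been used for associative algebras away from characteristic zero, see \cite{San,Sal} and the references there. We include proofs because we need it in greater generality. The invariants $\omega_n$ are introduced in \S\ref{s:massey}. Their indeterminacy is bounded by means of the Euler derivation, an idea which underlies \cite{Kal,Lun,Man,E3}.

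Descent is proved in \S\ref{s:descent}. The difficulty is that derivations cannot be exponentiated, and we replace the exponential with characters of a quasi-shuffle algebra. In \S\ref{s:last} we deal with $\omega_\infty$, and we extend the Kaledin criterion to algebras with arbitrary homology. The counterexamples are in \S\ref{s:examples}.

In all that follows, $\kk$ is a commutative ring and $\OO$ is a $\Z$-graded operad over $\kk$ with zero differential. Operations of arity $0$ are allowed. Our only standing assumption is that each $\kk[\Sy_r]$-module $\OO(r)$ is a direct summand of one of the form $M\otimes\kk[\Sy_r]$, with $M$ a graded $\kk$-module. This holds for all operads if $\Q\subset\kk$, for all (symmetrizations of) non-symmetric operads, and whenever each $\OO(r)$ is $\kk[\Sy_r]$-projective. It is preserved by extension of scalars. Algebra means $\OO$-algebra, differentials have degree $-1$, and a differential graded algebra is \emph{formal} if a zig-zag of quasi-isomorphisms joins it to its homology.

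\section{Free resolutions}\label{s:res}

In this section we describe derived operadic cohomology in terms of derivations, so that Koszul duality is not needed. The material is standard.

We use bigraded modules $X_{m,q}$, where $m$ is the \emph{horizontal degree} and $q$ is the \emph{vertical degree}, and we write $X_m=X_{m,*}$. Signs are governed by the total degree $m+q$. Graded objects, including $\OO$, are placed in horizontal degree $0$.

\begin{definition}
A \emph{free resolution} of a graded algebra $H$ consists of a free algebra $R=\OO(V)$ on a $\kk$-projective bigraded module $V$ concentrated in horizontal degrees $\geq0$, a square-zero derivation $d_1$ of bidegree $(-1,0)$, and a bigraded algebra quasi-isomorphism $\rho\colon(R,d_1)\to H$. We write $F_mR=\bigoplus_{j\leq m}R_j$, and $R^{(m)}$ for the subalgebra generated by the $V_j$ with $j\leq m$. Note that $F_mR\subset R^{(m)}$.
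\end{definition}

Free resolutions exist. Start with a free graded module $V_0$ surjecting onto $H$, adjoin $V_1$ to kill the kernel of $\OO(V_0)\to H$, and then adjoin $V_{m+1}$ to kill the homology in horizontal degree $m$, for $m=1,2,\dots$

\begin{remark}\label{lifting}
We often define maps on $V_m$ by induction on $m$, subject to conditions which are jointly linear in $v\in V_m$ and in its image. As $V_m$ is projective, it is enough to satisfy them for each homogeneous $v$ separately. We also use the following elementary fact. If $q\colon P\to N$ is a surjective quasi-isomorphism of complexes, $z\in P$ is a cycle, and $q(z)=db$, then there is $y\in P$ with $dy=z$ and $q(y)=b$. Consequently, morphisms out of a free resolution lift along surjective quasi-isomorphisms.
\end{remark}

\begin{lemma}\label{factor}
Let $R=\OO(V)$ be as above, equipped with any algebra differential $d$ such that $d(F_mR)\subset F_{m-1}R$ for all $m$. Every morphism $(R,d)\to N$ of differential graded algebras factors as
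\[R\stackrel{i}{\longrightarrow}P=R\amalg\OO(D)\stackrel{q}{\longrightarrow}N,\]
where $D$ is a contractible complex, $i$ is a quasi-isomorphism, and $q$ is surjective. If the data are bigraded, so is the factorization.
\end{lemma}

\begin{proof}
Take a contractible complex $D$ surjecting onto $N$. Filter $P=\OO(V\oplus D)$ by the sum of the horizontal degrees of the factors from $V$. This filtration is exhaustive and bounded below. The associated graded complex of $P/R$ is $\bigoplus_r\OO(r)\otimes_{\Sy_r}C_r$, where $C_r=(V\oplus D)^{\otimes r}/V^{\otimes r}$ and $V$ has zero differential. Each $C_r$ is contractible over $\kk$. By the standing assumption, $\OO(r)\otimes_{\Sy_r}C_r$ is a direct summand of some $M\otimes C_r$, so it is contractible too. Hence $P/R$ is acyclic.
\end{proof}

Let $M$ be a graded $H$-module or a bigraded differential ideal of $R$. We denote by $\Der^{w,t}(R,M)$ the module of derivations $R\to M$ of bidegree $(-w,-t)$. They correspond to linear maps $V\to M$ of that bidegree. For fixed $t$ they form a cochain complex, with $\partial\theta=d_1\theta-(-1)^{w+t}\theta d_1$.

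\begin{definition}
The \emph{derived operadic cohomology} of $H$ with coefficients in a graded $H$-module $M$ is $\dH^{w,t}_{\OO}(H,M)=H^w(\Der^{*,t}(R,M))$.
\end{definition}

The next lemma shows that this is functorial and, up to canonical isomorphism, independent of $R$.

\begin{lemma}\label{independence}
Let $\PP\to\OO$ be an operad morphism, $H$ a graded $\OO$-algebra, and $\alpha\colon H'\to H$ a morphism of graded $\PP$-algebras. Let $R'$ and $R$ be free resolutions of $H'$ over $\PP$ and of $H$ over $\OO$. Then $\alpha$ lifts to a bigraded differential $\PP$-algebra morphism $\phi\colon R'\to R$, and the map $\phi^*\colon\dH^{w,t}_{\OO}(H,M)\to\dH^{w,t}_{\PP}(H',M)$ does not depend on the lift.
\end{lemma}

\begin{proof}
Lifts exist by Remark \ref{lifting}. Let $\phi_0,\phi_1$ be two of them. The diagonal $R\to R\times_HR$ is a quasi-isomorphism because $\ker\rho$ is acyclic. Lemma \ref{factor} factors it through a surjective quasi-isomorphism $(q_0,q_1)\colon P\to R\times_HR$, so $\phi_j=q_jh$ for some $h\colon R'\to P$. Since $\Der(P,M)=\Der(R,M)\oplus\hom(D,M)$, the restriction $i^*$ is a quasi-isomorphism. Both $q_0^*$ and $q_1^*$ are sections of $i^*$, so they agree in cohomology.
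\end{proof}

\begin{lemma}\label{coefficients}
The map $\rho_*\colon\Der^{*,t}(R,R)\to\Der^{*,t}(R,H)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
It is surjective with kernel $\Der^{*,t}(R,\ker\rho)$. Let $\theta$ be a cocycle in this kernel, and suppose that we have a derivation $\eta\colon R^{(m-1)}\to\ker\rho$ with $\partial\eta=\theta$ on $R^{(m-1)}$. For $v\in V_m$, the element $\theta(v)+(-1)^{|\eta|}\eta(d_1v)$ is a cycle of the acyclic complex $\ker\rho$. We extend $\eta$ by taking $\eta(v)$ to be an element which bounds it.
\end{proof}

\section{Filtered models}\label{s:models}

We now fix a free resolution $\rho\colon R\to H$ and encode the differential graded algebras with homology $H$ as orbits of a group action.

The \emph{weight} of a map of bidegree $(a,b)$ is $b$. The maps between bigraded modules considered below are homogeneous for the total degree and are sums of components of weights $\geq0$. We write $\alpha\equiv_n\beta$ if the components of weight $\leq n$ agree. This relation is compatible with composition, and $\equiv_\infty$ means equality.

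\begin{definition}
A \emph{perturbation} is a square-zero derivation
\[d=d_1+d_2+d_3+\cdots\]
of $R$, where $d_j$ has bidegree $(-j,j-1)$ and $d_1$ is the given differential. Thus $d_{n+1}$ has weight $n$. An \emph{isotopy} is an algebra endomorphism $g=1+g_1+g_2+\cdots$ of $R$ with $g_j$ of bidegree $(-j,j)$. It need not commute with any differential.
\end{definition}

\begin{remark}\label{group}
These sums are finite on each $F_mR$. Isotopies therefore form a group $G$, which acts on perturbations by conjugation. Let $G_n\subset G$ be the subgroup defined by $g\equiv_{n-1}1$, so $G_1=G$. The map
\[G_n\longrightarrow\Der^{n,-n}(R,R),\qquad g\mapsto g_n,\]
is a homomorphism with kernel $G_{n+1}$. It is surjective, since a derivation $\theta$ is the image of the isotopy given on $V$ by $v\mapsto v+\theta(v)$.

The group $G_n$ acts trivially on $F_{n-1}R$. Hence, given $h^{(n)}\in G_n$ for all $n\geq N$, there is an isotopy $h$ with $h\equiv_nh^{(n)}\cdots h^{(N)}$ for all $n\geq N$. We call it the \emph{infinite product} of the $h^{(n)}$.
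\end{remark}

\begin{lemma}\label{strict}
Let $d$ be a perturbation and $j\geq0$. If $x\in F_iR$ and $dx\in F_{j-1}R$, then $x\in F_jR+d(F_{i+1}R)$. In particular $H_*(R,d)=R_0/d_1R_1=H$.
\end{lemma}

\begin{proof}
If $i>j$, the component $x_i\in R_i$ satisfies $d_1x_i=0$, so $x_i=d_1y$ for some $y\in R_{i+1}$. Replace $x$ with $x-dy\in F_{i-1}R$ and iterate. The case $j=0$ shows that every cycle is homologous to an element of $R_0$. The case $j=1$ shows that the boundaries in $R_0$ are those in $d_1R_1$.
\end{proof}

\begin{definition}
Let $A$ be a differential graded algebra with $H_*(A)=H$. A \emph{filtered model} of $A$ is a perturbation $d$ together with a morphism $f\colon(R,d)\to A$ such that
\begin{equation}\label{marking}
[f(x)]=\rho(x),\qquad x\in R_0.
\end{equation}
A \emph{defining system of order $n\geq1$} is a morphism $f\colon(R^{(n)},d_1)\to A$ satisfying \eqref{marking}.
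\end{definition}

Filtered models are quasi-isomorphisms by Lemma \ref{strict}. If $d\equiv_{n-1}d_1$, then $d=d_1$ on $R^{(n)}$, so the model restricts to a defining system of order $n$. We now prove the converse.

\begin{proposition}\label{existence}
Any defining system of order $n$ extends to a filtered model with $d\equiv_{n-1}d_1$. Defining systems of order $1$ always exist, hence so do filtered models.
\end{proposition}

\begin{proof}
Let $m>n$. Assume that $d$ and $f$ have been defined on $R^{(m-1)}$, with $d^2=0$, $fd=df$, and $d-d_1$ lowering the horizontal degree by at least $n+1$. For $v\in V_m$, consider the cycle
\[z=d(d_1v)=(d-d_1)(d_1v)\in F_{m-n-2}R.\]
We claim that $z=dy$ for some $y\in F_{m-n-1}R$. If $m=n+1$ then $z=0$. Otherwise, the proof of Lemma \ref{strict}, which here only involves $d$ on $F_{m-n-1}R$, gives $z=z_0+dy'$ with $z_0\in R_0$ and $y'\in F_{m-n-1}R$. We have $\rho(z_0)=[f(z)]=[df(d_1v)]=0$, so $z_0\in d_1R_1=dR_1$. This proves the claim.

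Now $f(d_1v-y)$ is a cycle. After adding an element of $R_0$ to $y$, it is a boundary $da$. We put $dv=d_1v-y$ and $f(v)=a$.

For the last assertion, define $f$ on $V_0$ by choosing representing cycles. Then \eqref{marking} holds, so $f(d_1v)$ is a boundary for $v\in V_1$, and $f$ extends to $R^{(1)}$.
\end{proof}

\begin{proposition}\label{comparison}
Let $\alpha\colon A\to A'$ be a morphism of differential graded algebras, with filtered models $f\colon(R,d)\to A$ and $f'\colon(R',d')\to A'$. Let $\phi\colon R\to R'$ be a lift of $H_*(\alpha)$ to the free resolutions. Then there is a morphism of differential graded algebras $g\colon(R,d)\to(R',d')$ with $(g-\phi)(R_m)\subset F_{m-1}R'$ for all $m$.
\end{proposition}

\begin{proof}
By Lemma \ref{factor}, the morphism $(1,f')\colon(R',d')\to(R',d')\times A'$ is a quasi-isomorphism to some $P$ followed by a surjection $(q_0,q_1)$. Then $q_1$ is a surjective quasi-isomorphism, $H_*(q_1)=H_*(f'q_0)$, and $q_0(\ker q_1)=R'$. We construct $h\colon(R,d)\to P$ such that $q_1h=\alpha f$ and $g=q_0h$ is as required.

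Suppose that $h$ is defined on $R^{(m-1)}$, and let $v\in V_m$. By Remark \ref{lifting} there is $y\in P$ with $dy=h(dv)$ and $q_1(y)=\alpha f(v)$. Put $x=q_0(y)-\phi(v)$. If $m=0$, then $x$ is a cycle and $[f'(x)]=[\alpha f(v)]-\rho'\phi(v)=0$, so $x$ is a boundary. If $m>0$, then
\[d'x=g(dv)-d'\phi(v)\in F_{m-2}R',\]
because both terms have component $\phi(d_1v)$ in horizontal degree $m-1$, and Lemma \ref{strict} applies. In both cases $x-d'x'\in F_{m-1}R'$ for some $x'\in R'$. Choose $y'\in\ker q_1$ with $q_0(y')=x'$ and set $h(v)=y-dy'$.
\end{proof}

\begin{corollary}\label{orbit}
The perturbations underlying the filtered models of $A$ form a single $G$-orbit. This orbit is preserved by quasi-isomorphisms, if we use them to identify homologies. It contains $d_1$ if and only if $A$ is formal.
\end{corollary}

\begin{proof}
If $(d,f)$ is a filtered model and $g\in G$, then so is $(gdg^{-1},fg^{-1})$. Transitivity is Proposition \ref{comparison} for $\alpha=1$ and $\phi=1$. Invariance follows by composing a filtered model with the given quasi-isomorphism. If $d_1$ is in the orbit, we have quasi-isomorphisms $A\leftarrow(R,d_1)\to H$. Conversely, a zig-zag from $A$ to $H$ induces the identity in homology after composing with an automorphism of $H$, and $(d_1,\rho)$ is a filtered model of $H$.
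\end{proof}

\begin{definition}
For a perturbation $d$ and $0\leq n\leq\infty$, let
\[T_n(d)=\{g\in G\mid gdg^{-1}\equiv_nd_1\},\qquad U_n=T_n(d_1).\]
We say that $A$ is \emph{$n$-formal} if $T_n(d)\neq\varnothing$ for some, and hence any, filtered model of $A$.
\end{definition}

The set $U_n$ is the subgroup of isotopies whose components of weight $\leq n$ commute with $d_1$, and $T_n(d)=U_ng$ for any $g\in T_n(d)$. All algebras are $0$-formal, and $\infty$-formal means formal. By Proposition \ref{existence}, $A$ is $(n-1)$-formal if and only if it has a defining system of order $n$.

\section{Higher derived universal Massey products}\label{s:massey}

Our invariants are defined like ordinary higher Massey products, by letting a defining system vary.

\begin{definition}
Let $1\leq n<\infty$ and let $A$ be an $(n-1)$-formal algebra with homology $H$. For a defining system $f$ of order $n$, put
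\[c_f(x)=-[f(d_1x)],\qquad x\in R_{n+1}.\]
The \emph{$n$th derived universal Massey product} of $A$ is the set
\[\omega_n(A)\subset\dH^{n+1,-n}_{\OO}(H,H)\]
of the cohomology classes of all the $c_f$. It \emph{vanishes} if it contains $0$. The \emph{indeterminacy} is $I_n(H)=\omega_n(H)$, where $H$ carries the zero differential.
\end{definition}

\begin{remark}\label{cocycle}
Extend $f$ to a filtered model with $d\equiv_{n-1}d_1$. For $x\in R_{n+1}$ we have $dx=d_1x+d_{n+1}x$, and $f(dx)$ is a boundary. Hence $c_f=\rho d_{n+1}$. The weight $n$ part of $d^2=0$ reads $\partial d_{n+1}=0$, so $c_f$ is indeed a derivation and a cocycle. Using Lemma \ref{coefficients}, we see that $\omega_n(A)$ is the set of classes $\{d_{n+1}\}$, where $d$ runs over the perturbations in the orbit of $A$ with $d\equiv_{n-1}d_1$.
\end{remark}

The \emph{Euler derivation} $e$ of $R$ is multiplication by $m$ on $R_m$. It satisfies $[d_j,e]=jd_j$. We call a perturbation $d$ \emph{Eulerian} if $[d,e']=d$ for some derivation $e'=e+e_1+e_2+\cdots$ with $e_j$ of bidegree $(-j,j)$. This property is invariant under $G$, and $d_1$ has it.

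\begin{lemma}\label{euler}
If $d$ is Eulerian and $d\equiv_{n-1}d_1$, then $n\{d_{n+1}\}=0$.
\end{lemma}

\begin{proof}
The weight $n$ part of $[d,e']=d$ is $(n+1)d_{n+1}+\partial e_n=d_{n+1}$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be an $(n-1)$-formal algebra with homology $H$.
\begin{enumerate}
\item The set $I_n(H)$ is a subgroup annihilated by $n$, and $\omega_n(A)$ is a coset of it. In particular, $\omega_n(A)$ is a single class if $n$ is invertible in $\kk$.
\item The coset $\omega_n(A)$ vanishes if and only if $A$ is $n$-formal.
\item Let $\PP\to\OO$ be any morphism of operads satisfying the standing assumption. Then $A$ is $(n-1)$-formal over $\PP$, and the map
\[\dH^{n+1,-n}_{\OO}(H,H)\longrightarrow\dH^{n+1,-n}_{\PP}(H,H)\]
sends the coset $\omega_n(A)$ computed over $\OO$ into the one computed over $\PP$.
\item Both $(n-1)$-formality and $\omega_n(A)$ are independent of the free resolution and invariant under quasi-isomorphisms.
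\item For any morphism $\alpha\colon A\to A'$, the classes $\omega_1(A)$ and $\omega_1(A')$ have the same image in $\dH^{2,-1}_{\OO}(H,H_*(A'))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $d\equiv_{n-1}d_1$ in the orbit of $A$. The other perturbations with these properties are the $gdg^{-1}$ with $g\in U_{n-1}$. For such $g$,
\begin{equation}\label{translation}
gdg^{-1}=gd_1g^{-1}+g(d-d_1)g^{-1}\equiv_ngd_1g^{-1}+d_{n+1}.
\end{equation}
Let $o(g)$ be the class of the weight $n$ component of $gd_1g^{-1}$. Applying \eqref{translation} to $d=g'd_1g'^{-1}$ gives $o(gg')=o(g)+o(g')$. Hence $I_n(H)=o(U_{n-1})$ is a subgroup, and \eqref{translation} shows that $\omega_n(A)=\{d_{n+1}\}+I_n(H)$. As $gd_1g^{-1}$ is Eulerian, $n\cdot o(g)=0$ by Lemma \ref{euler}. This proves (1).

If $A$ is $n$-formal, we can choose $d$ with $d_{n+1}=0$. Conversely, suppose that $d$ can be chosen with $d_{n+1}=\partial\theta$, for some $\theta\in\Der^{n,-n}(R,R)$. Take $h\in G_n$ with $h_n=\theta$. Then
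\begin{equation}\label{step}
hdh^{-1}\equiv_nd_1+d_{n+1}+\theta d_1-d_1\theta=d_1,
\end{equation}
and (2) follows.

For (3), let $\phi\colon R'\to R$ lift the identity of $H$, as in Lemma \ref{independence}. It maps $R'^{(n)}$ to $R^{(n)}$. If $f$ is a defining system of order $n$ over $\OO$, then $f\phi$ is one over $\PP$, and $c_{f\phi}=c_f\phi$. The case $\PP=\OO$, applied in both directions, gives independence of the resolution. The rest of (4) is Corollary \ref{orbit}.

Finally, take $g=\phi+g_1+\cdots$ as in Proposition \ref{comparison}. Its weight $1$ component $g_1$ is a derivation along $\phi$. The weight $1$ part of $gd=d'g$, composed with $\rho'$, is
\[H_*(\alpha)\rho d_2-\rho'd'_2\phi=-\rho'g_1d_1=\partial(\rho'g_1).\]
This proves (5).
\end{proof}

\begin{proposition}\label{muro}
Suppose that $\OO$ is a Koszul operad satisfying the hypotheses of \cite{Mu}. Then $\dH^{w,t}_{\OO}$ is the cohomology of \cite[\S2]{Mu}, and $\omega_1(A)$ is the derived universal Massey product of \cite[\S4]{Mu}.
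\end{proposition}

\begin{proof}
We use the notation of \cite[\S3]{Mu} for derived homotopy algebras. Let $\mathcal C$ be the Koszul dual cooperad of $\OO$, let $N\leadsto A$ be a derived minimal model, and let $\bar N\to H$ be its underlying horizontal resolution. The cobar construction of the bar construction of $N$ is a differential graded algebra $(R,d)$ with $R=\OO(V)$ and $V=\mathcal C(N)$, which is $\kk$-projective. The $\infty$-morphism $N\leadsto A$ corresponds to a morphism $f\colon(R,d)\to A$, see \cite[Chapter 11]{LV}.

For $\mu\in\mathcal C^{(u)}$, define the horizontal degree of $(\mu;x_1,\dots,x_r)\in V$ as $u$ plus the horizontal degrees of the $x_j$. The cobar part of $d$ lowers this degree by $1$. The component $d_i$ of the differential of $N$ lowers it by $i$, and $d_0=0$. The operation $\mu_i$ lowers it by $u+i$. Therefore $(R,d_1)$ is the cobar-bar construction of $\bar N$. Its counit to $\bar N$ is a quasi-isomorphism because $\OO$ is Koszul (\cite[\S11.3]{LV}, and \cite{Fr} over rings). So $R$ is a free resolution of $H$ and $(d,f)$ is a filtered model.

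Restriction to $V$ identifies $\Der^{*,t}(R,M)$ with the operadic cochain complex $C^{*,t}_{\OO}(\bar N,M)$ of \cite{Mu}, up to an overall sign in the differential, see \cite[\S12.4]{LV}. On the summands of $V_2$ with $u=0,1,2$, the cocycle $\rho d_2$ is given by the operations $d_2$, $(s\mu)_1$, $(s^2\Gamma)_0$ of $N$, followed by $\bar N\to H$. This is Muro's cocycle.
\end{proof}

\begin{remark}\label{ainfinity}
If $\kk$ is a field and $N$ is a minimal $A$-infinity model of an associative algebra $A$, then $m_j$ contributes only to $d_{j-1}$ in this proof. Hence $A$ is $n$-formal whenever $m_3=\cdots=m_{n+2}=0$.
\end{remark}

\begin{example}
Let $\kk=\Z/(p^2)$ and let $\OO$ be the initial operad, so that algebras are complexes and $\dH^{j+1,-j}_{\OO}(H,H)=\prod_q\Ext_{\kk}^{j+1}(H_q(A),H_{q+j}(A))$. Let $A$ be $\kk$ in degrees $0,\dots,n$, where $n\geq1$, with all differentials between these modules equal to $p$. Its homology is $\Z/(p)$ in degrees $0$ and $n$. It is not formal, since $A$ is perfect and $\Z/(p)$ is not. The obstruction groups are zero for $1\leq j\neq n$, so $\omega_n(A)$ is defined, and it does not vanish by Theorem \ref{complete}(1) below. For $n\geq2$, Muro's class is zero, and there is no transferred structure from which to build a Kaledin class.
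\end{example}

\section{Separable descent}\label{s:descent}

In this section we compare the formality of $A$ with that of $A_K=A\otimes K$, regarded as an algebra over the $K$-linear operad $\OO\otimes K$. For any commutative $\kk$-algebra $S$, we define $G_n(S)$, $U_m(S)$, and $T_m(d_S)$ as in \S\ref{s:models}, using $S$-linear isotopies of $R_S$. If $S$ is flat, then $R_S$ is a free resolution of $H_S$, and filtered models of $A$ extend to filtered models of $A_S$.

An algebra over a field is \emph{geometrically reduced} if it remains reduced after any field extension. A field extension $\kk\subset K$ is \emph{separable} if $K$ is geometrically reduced over $\kk$. This always holds in characteristic $0$. In characteristic $p$, Mac Lane's criterion says that it holds if and only if elements of $\kk$ which are linearly independent over $\kk^p$ remain so over $K^p$, see \cite[\S26]{Mat}.

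Fix $n\geq1$ and a commutative $\kk$-algebra $S$. Let $B=t^nS[t]$, graded by the powers of $t$, and let $B_+=\kk\oplus B$ be obtained by adjoining a unit. This grading produces no signs. Put $Q=\bigoplus_{r\geq0}B^{\otimes r}$ and
\[\iota_N\colon Q\longrightarrow B_+^{\otimes N},\qquad\iota_N(b_1\otimes\cdots\otimes b_r)=\sum_{1\leq i_1<\cdots<i_r\leq N}b_1^{(i_1)}\cdots b_r^{(i_r)},\]
where $b^{(i)}$ denotes $b$ in the $i$th tensor factor. The product of two such expressions is a sum of expressions of the same kind, one for each way of interleaving the two sequences of indices, with coincidences allowed. This rule defines the \emph{quasi-shuffle product} on $Q$ \cite{Hof}, and makes every $\iota_N$ multiplicative. The restriction of $\iota_N$ to tensors of length $\leq N$ is a split monomorphism of modules. Deconcatenation $\Delta\colon Q\to Q\otimes Q$ satisfies $\iota_{N+N'}=(\iota_N\otimes\iota_{N'})\Delta$. It follows that $Q$ is a connected graded commutative Hopf algebra. Its lowest piece of positive degree is $Q_n=St^n$.

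The next lemma is a form of the Hopf--Borel theorem. For $S=\kk=\Z$ and $n=1$, the freeness of $Q$ is a theorem of Hazewinkel \cite{Haz}.

\begin{lemma}\label{character}
Suppose that $\kk$ is a field and $S$ is geometrically reduced, or that $S$ is finite \'etale over $\kk$. Then every linear map $\pi\colon Q_n\to\kk$ extends to an algebra morphism $\chi\colon Q\to\kk$.
\end{lemma}

\begin{proof}
Let $W=Q_{>0}/Q_{>0}^2$, so $W_n=Q_n$. It suffices to find a graded section $W\to Q_{>0}$ inducing an isomorphism $\Sym(W)\cong Q$. Any graded section induces a surjection, and the formation of $Q$ and $W$ commutes with base change.

In the first case there is a section, and injectivity can be checked with $\kk$ algebraically closed. Then all $B_+^{\otimes N}$ are reduced, hence so is $Q$. Let $x_1,\dots,x_s\in Q_{>0}$ be homogeneous and linearly independent in $W$. We must show that they are algebraically independent. They lie in a finite-dimensional graded subcoalgebra, which generates a finitely generated connected graded Hopf subalgebra $Q'$. They are linearly independent modulo $(Q'_{>0})^2$, so they belong to a minimal set of homogeneous generators of $Q'$. A reduced algebraic group over an algebraically closed field is smooth. Thus the number $\dim Q'_{>0}/(Q'_{>0})^2$ of these generators is the Krull dimension of $Q'$, and they are algebraically independent.

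In the second case each $Q_j$ is finitely generated projective, and each $W_j$ is finitely presented. Suppose first that $\kk$ is local with residue field $\kappa$. Lift a homogeneous basis of $W\otimes\kappa$ to $Q$. The resulting map from a polynomial algebra to $Q$ is, in each degree, a map of finite free modules. It is an isomorphism over $\kappa$ by the first case, so it is an isomorphism, and $W$ is free. For general $\kk$ we deduce that each $W_j$ is projective, so there is a section. The map $\Sym(W)\to Q$ is then degreewise a map of finitely generated projective modules which is bijective over all residue fields. Hence it is bijective.
\end{proof}

The following proposition is our substitute for the exponential. The formula in its proof is a contraction of a mould with a comould, in \'Ecalle's language \cite{Ec}.

\begin{proposition}\label{transfer}
Let $S$ be as in Lemma \ref{character}, $\pi\colon S\to\kk$ a linear map, and $n\leq m\leq\infty$. For every $u\in G_n(S)\cap U_m(S)$ there is $g\in G_n\cap U_m$ with $g_n=(1\otimes\pi)u_n|_R$.
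\end{proposition}

\begin{proof}
Define $\bar u\colon R\to R\otimes B$ by $\bar u(x)=\sum_{j\geq n}u_j(x)t^j$. Since $u$ is an algebra morphism, comparing weights shows that so is
\[\tilde u\colon R\longrightarrow R\otimes B_+,\qquad\tilde u(x)=x\otimes1+\bar u(x).\]
Applying these maps repeatedly to the factor $R$ yields linear maps $\bar u^{[r]}\colon R\to R\otimes B^{\otimes r}$ and algebra morphisms $\tilde u^{[N]}\colon R\to R\otimes B_+^{\otimes N}$. The sum
\[\Phi=\sum_{r\geq0}\bar u^{[r]}\colon R\longrightarrow R\otimes Q\]
is finite on each element, because $\bar u$ lowers the horizontal degree. Expanding $\tilde u^{[N]}$ gives
\[\tilde u^{[N]}=(1\otimes\iota_N)\Phi.\]
An element of $R\otimes Q$ killed by all $1\otimes\iota_N$ is zero. Therefore $\Phi$ is an $\OO$-algebra morphism.

Regard $\pi$ as a map on $Q_n=St^n$, extend it to $\chi$ by Lemma \ref{character}, and put $g=(1\otimes\chi)\Phi$. This is an algebra endomorphism of $R$. Its weight $j$ component is obtained by applying $1\otimes\chi$ to the iterates of $u_{j_1},\dots,u_{j_r}$ with $j_1+\cdots+j_r=j$ and all $j_i\geq n$. Hence $g\in G_n$ and $g_n=(1\otimes\pi)u_n|_R$. If $j\leq m$, all these $u_{j_i}$ commute with $d_1$, so $g_j$ does too.
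\end{proof}

\begin{theorem}\label{descent}
Let $\kk\to K$ be a separable field extension or a faithfully flat finite \'etale ring map, and let $1\leq m\leq\infty$. A differential graded algebra $A$ is $m$-formal if and only if $A_K$ is. In particular, $A$ is formal if and only if $A_K$ is formal.
\end{theorem}

\begin{proof}
One implication follows from flatness. For the other, choose a $\kk$-linear map $\pi\colon K\to\kk$ with $\pi(1)=1$. In the \'etale case it exists because $K/\kk$ is flat and finitely presented. We claim that, for any perturbation $d$ of $R$ and any finite $n\leq m$,
\[T_m(d_K)\cap G_n(K)\neq\varnothing\quad\Longrightarrow\quad T_m((hdh^{-1})_K)\cap G_{n+1}(K)\neq\varnothing\ \text{ for some }h\in G_n.\]

Take $g\in T_m(d_K)\cap G_n(K)$, and let $S=K\otimes K$. Let $g'$ and $g''$ be the extensions of $g$ along the inclusions of the first and second factors. Both lie in $T_m(d_S)$, since $d$ is defined over $\kk$. Hence
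\[u=g''g'^{-1}\in G_n(S)\cap U_m(S).\]
If $x\in R$ and $g_n(x)=\sum_ix_i\otimes a_i$, then
\[u_n(x)=\sum_ix_i\otimes(1\otimes a_i-a_i\otimes1).\]
As a $K$-algebra through the first factor, $S$ is geometrically reduced or finite \'etale, respectively. Apply Proposition \ref{transfer} over the ground ring $K$, with the linear map $1\otimes\pi\colon S\to K$. We obtain $v\in G_n(K)\cap U_m(K)$ with
\[v_n=\theta_K-g_n,\qquad\theta=(1\otimes\pi)g_n|_R\in\Der^{n,-n}(R,R).\]
Choose $h\in G_n$ with $h_n=\theta$. Then $vgh_K^{-1}$ belongs to $T_m((hdh^{-1})_K)$ and to $G_{n+1}(K)$. This proves the claim.

Now let $d^{(0)}$ be in the orbit of $A$, and suppose that $A_K$ is $m$-formal. The claim provides, for each finite $n\leq m$, an isotopy $h^{(n)}\in G_n$ and a perturbation $d^{(n)}=h^{(n)}d^{(n-1)}(h^{(n)})^{-1}$ such that $T_m(d^{(n)}_K)$ meets $G_{n+1}(K)$. This forces $d_K^{(n)}\equiv_nd_1$, and hence $d^{(n)}\equiv_nd_1$, as $R\to R_K$ is injective. For finite $m$ we are done. For $m=\infty$, the infinite product of the $h^{(n)}$ conjugates $d^{(0)}$ to $d_1$.
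\end{proof}

\section{The last obstruction}\label{s:last}

By Theorem \ref{main}, all $\omega_n(A)$ are defined and vanish if and only if $A$ is $n$-formal for every finite $n$. The gap between this and formality is measured by a $\lim^1$ set, as in Wilkerson's classification of spaces with the same $n$-type for all $n$ \cite{Wil}. Recall from \cite[IX.2]{BK} that $\lim^1U_n$ is the quotient of the set $\prod_{n\geq1}U_n$ by the action
\[(a_n)\cdot(x_n)=(a_nx_na_{n+1}^{-1})\]
of the group $\prod_{n\geq1}U_n$. Its base point is the class of $(1,1,\dots)$.

\begin{definition}
Let $A$ be $n$-formal for all finite $n$. Choose $d$ in the orbit of $A$ and $\tau^{(n)}\in T_n(d)$ for each $n\geq1$. We define
\[\omega_\infty(A)=\big\{\big(\tau^{(n)}(\tau^{(n+1)})^{-1}\big)_n\big\}\in{\lim}^1U_n,\]
and we say that it \emph{vanishes} if it is the base point.
\end{definition}

The other choices of $\tau^{(n)}$ are the $a_n\tau^{(n)}$ with $a_n\in U_n$, and they change the representative exactly by the above action. If $d$ is replaced with $hdh^{-1}$, we can replace $\tau^{(n)}$ with $\tau^{(n)}h^{-1}$, and the representative stays the same. So, for our fixed resolution, $\omega_\infty(A)$ is a quasi-isomorphism invariant.

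\begin{theorem}\label{complete}
A differential graded algebra $A$ with homology $H$ is formal if and only if $\omega_n(A)$ is defined and vanishes for all $1\leq n\leq\infty$. The condition for $n=\infty$ follows from the others in each of these cases:
\begin{enumerate}
\item $I_n(H)=0$ for all large $n$. This holds if $\dH^{n+1,-n}_{\OO}(H,H)$ has no $n$-torsion for large $n$, in particular if $\Q\subset\kk$.
\item $\kk$ is a field and each $H_q(A)$ is finite-dimensional.
\item Each $H_q(A)$ is finite; or $\kk$ is a complete noetherian local ring with finite residue field and each $H_q(A)$ is finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $A$ is $n$-formal for all finite $n$. The class $\omega_\infty(A)$ vanishes if and only if all the $\tau^{(n)}$ can be chosen equal. This means that $T_\infty(d)=\bigcap_nT_n(d)$ is non-empty, which proves the first assertion.

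In case (1), suppose that $I_n(H)=0$ for $n\geq N$, so $\omega_n(A)=\{0\}$ for these $n$. Start with $d\equiv_{N-1}d_1$ in the orbit of $A$. Necessarily $\{d_{N+1}\}=0$, so \eqref{step} gives $h^{(N)}\in G_N$ conjugating $d$ to a perturbation which is $\equiv_Nd_1$. The same argument applies to this new perturbation, and so on. The infinite product of the resulting $h^{(n)}\in G_n$ conjugates $d$ to $d_1$. The criterion for $I_n(H)=0$ is Theorem \ref{main}(1).

For the other cases, consider the algebra morphisms $f^{(n)}=\rho\tau^{(n)}\colon R\to H$. They preserve the total degree and agree with $\rho$ on $R_0$. Moreover $f^{(n)}d\equiv_n\rho d_1\tau^{(n)}=0$, that is,
\begin{equation}\label{eventually}
f^{(n)}d=0\quad\text{on }F_{n+1}R.
\end{equation}
Fix a non-principal ultrafilter on the positive integers.

In case (2), let $K$ be the corresponding ultrapower of $\kk$. It is a separable extension of $\kk$ by Mac Lane's criterion. Indeed, a non-trivial relation $\sum_i\lambda_ia_i^p=0$ with $\lambda_i\in\kk$ and $a_i\in K$ gives, in some coordinate, a non-trivial relation with $a_i\in\kk$. As $H_q(A)$ is finite-dimensional, its ultrapower is $H_q(A)\otimes K$, compatibly with the operations of $\OO$. Hence the sequence $(f^{(n)})$ defines an algebra morphism $f\colon R\to H_K$. It agrees with $\rho$ on $R_0$, and $fd=0$ by \eqref{eventually}. Its $K$-linear extension $(R,d)_K\to H_K$ is a quasi-isomorphism by Lemma \ref{strict}. So $A_K$ is formal, and $A$ is formal by Theorem \ref{descent}.

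In case (3), each $H_q(A)$ is compact Hausdorff in the discrete or the adic topology, respectively. Addition and all multilinear operations are continuous. The pointwise limit of the $f^{(n)}$ along the ultrafilter is therefore an algebra morphism $R\to H$. As before, it is a quasi-isomorphism $(R,d)\to H$.
\end{proof}

In the absence of torsion, all the obstructions can be packed into one class. Let $\mathfrak g_d$ be the complex of derivations of $R$ which are sums of components of weights $\geq1$, graded by total degree, with differential $[d,-]$. It contains the cycle
\[[d,e]-d=d_2+2d_3+3d_4+\cdots,\]
which is the analogue for filtered models of the cocycle of \cite{Kal,Lun,E1}.

\begin{corollary}
Suppose that $\dH_{\OO}^{n+1,-n}(H,H)$ has no $n$-torsion for any $n\geq1$, and let $d$ be in the orbit of $A$. Then $A$ is formal if and only if $\sum_{n\geq1}nd_{n+1}$ is a boundary in $\mathfrak g_d$.
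\end{corollary}

\begin{proof}
This cycle is a boundary if and only if $d$ is Eulerian, which is the case if $A$ is formal. Conversely, if $d$ is Eulerian then so is its whole orbit. By Lemma \ref{euler} and induction, all $\omega_n(A)$ with $n$ finite vanish, and Theorem \ref{complete}(1) applies.
\end{proof}

We also obtain a version of the descent theorems of \cite{Lun,E1} which does not require a transferred structure.

\begin{corollary}
Let $\Q\subset\kk$ and let $K$ be a faithfully flat commutative $\kk$-algebra. Suppose that $\kk\to K$ has a linear retraction, or that $H$ has a free resolution with each $V_m$ finitely generated. Then $A$ is formal if and only if $A_K$ is.
\end{corollary}

\begin{proof}
The cohomology of $H_K$ over $K$ is $\dH_{\OO}^{*,*}(H,H\otimes K)$. The natural map from $\dH_{\OO}^{*,*}(H,H)$ takes the single class $\omega_n(A)$ to the single class $\omega_n(A_K)$. Under the first hypothesis this map is split injective. Under the second it is injective because $\Der^{*,t}(R,H\otimes K)=\Der^{*,t}(R,H)\otimes K$. Now use induction on $n$ and Theorem \ref{complete}(1).
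\end{proof}

\section{Examples in positive characteristic}\label{s:examples}

We finish by showing that separability is necessary in Theorem \ref{descent}, and that finiteness cannot be dropped from Theorem \ref{complete}(2). In this section $\kk$ is a field of characteristic $p>0$, and algebras are associative and non-unital.

We use two standard facts \cite[Chapter 1]{LH}. A minimal $A$-infinity algebra $E$ is a minimal model of the cobar construction $\Omega BE$ of its bar construction. Moreover, $\Omega BE$ is formal if and only if there is an $A$-infinity isomorphism $(E,m_2)\leadsto E$ whose linear part is the identity.

Let $r=(r_y)_{y\in Y}$ be a family of non-commutative polynomials in a set of letters $X$, without constant or linear terms. Assume that each word occurs in only finitely many $r_y$. On the free algebra generated by $X$ in degree $0$ and $Y$ in degree $1$, consider the differential with $\delta_r(x)=0$ and $\delta_r(y)=r_y$. Its matrix in the basis of words has finitely many non-zero entries in each row and column. The transposed matrix is the bar differential of a minimal $A$-infinity algebra $E(r)$, with basis $X$ in degree $-1$ and $Y$ in degree $-2$. The only non-trivial components of this coderivation are
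\[x_1\otimes\cdots\otimes x_j\longmapsto\sum_{y\in Y}(\text{coefficient of }x_1\cdots x_j\text{ in }r_y)\cdot y.\]
We put $A(r)=\Omega BE(r)$. If $r^0$ is the family of quadratic parts of the $r_y$, then $E(r^0)=(E(r),m_2)$.

\begin{lemma}\label{substitution}
Let $r,r'$ be two such families indexed by $Y$. Let $\phi$ be a polynomial substitution which fixes almost all $x\in X$, and sends each $x$ to $x$ plus longer words. Suppose that $\phi(r_y)-r'_y$ is zero for almost all $y$, and is always a linear combination of terms $ar'_zb$, where $a,b$ are words in $X$, not both empty. Then $A(r)\cong A(r')$.
\end{lemma}

\begin{proof}
Let $\phi(y)$ be $y$ plus the corresponding combination of the words $azb$. Then $\delta_{r'}\phi=\phi\delta_r$, and $\phi$ fixes almost all letters. Its transpose is an $A$-infinity morphism $E(r')\leadsto E(r)$ with identity linear part, hence an isomorphism of bar constructions.
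\end{proof}

\begin{lemma}\label{arc}
Let $w\in X$ be such that $w^2$ occurs in no $r_y$. If $A(r)$ is formal, then the equations $r_y=0$ have a solution $(\xi_x)_{x\in X}$ in $\kk[[t]]$ of the form
\[\xi_w=t+O(t^2),\qquad\xi_x=\beta_xt^2+O(t^3)\quad(x\neq w),\]
with $\beta_x=0$ for almost all $x$.
\end{lemma}

\begin{proof}
Let $F\colon BE(r^0)\to BE(r)$ be an isomorphism with components $F_j$ and $F_1=1$. The series $\sum_{j\geq1}t^jw^{\otimes j}$ is a cycle in $BE(r^0)[[t]]$. Its image is the cycle $\sum_{j\geq1}\xi^{\otimes j}$, where
\[\xi=\sum_{j\geq1}t^jF_j(w^{\otimes j})=\sum_{x\in X}\xi_xx.\]
The component of length one of its differential is $\sum_yr_y(\xi)y$, so $r_y(\xi)=0$ for all $y$. The $\beta_x$ are coordinates of the vector $F_2(w\otimes w)$, so almost all of them are zero.
\end{proof}

We now encode the Frobenius map by quadratic equations. Let $q>1$ be a power of $p$. A \emph{block of size $q$} consists of letters $u_0=w,u_1,\dots,u_{q-1}$ and the polynomials
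\begin{equation}\label{block}
wu_{j+1}-u_1u_j,\qquad0\leq j\leq q-2.
\end{equation}
For a scalar $a$, consider the substitution
\[\phi_a(u_j)=\sum_{l=0}^j\binom jl(aw)^{j-l}u_l.\]
It fixes $w$, and sends $u_j$ to $u_j$ plus longer words.

\begin{lemma}\label{frobenius}
Let $J$ be the ideal generated by \eqref{block}. Then $\phi_a(J)\subset J$ and
\[\phi_a(u_1u_{q-1})\equiv u_1u_{q-1}+a^qw^{q+2}\pmod J.\]
Moreover, any solution of \eqref{block} of the form in Lemma \ref{arc} satisfies
\[\xi_{u_1}\xi_{u_{q-1}}=\beta_{u_1}^qt^{q+2}+O(t^{q+3}).\]
\end{lemma}

\begin{proof}
Put $z_l=wu_l$ for $l<q$, and $z_q=u_1u_{q-1}$. Modulo $J$, the letters $w$ and $u_1$ commute, and $u_1u_l\equiv z_{l+1}$ for $0\leq l<q$. Since $\phi_a(u_1)=u_1+aw^2$, Pascal's rule gives
\[\phi_a(u_1)\phi_a(u_j)\equiv\sum_{l=0}^{j+1}\binom{j+1}l(aw)^{j+1-l}z_l.\]
For $j\leq q-2$ the right hand side is $w\phi_a(u_{j+1})$. For $j=q-1$ it is $z_q+a^qw^qz_0$, because $q$ is a power of $p$. For the last assertion, \eqref{block} implies $\xi_{u_1}\xi_{u_{q-1}}=\xi_{u_1}^q/\xi_w^{q-2}$.
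\end{proof}

The ideal $J$ is generated by homogeneous quadratic polynomials. An element of $J$ with no quadratic term is therefore a combination of the kind required in Lemma \ref{substitution}.

The failure of faithfully flat descent in positive characteristic was shown by Emprin \cite{E3}. The next result locates it exactly among field extensions.

\begin{theorem}\label{inseparable}
A field extension $\kk\subset K$ is separable if and only if every differential graded associative $\kk$-algebra $A$ such that $A_K$ is formal is itself formal. If the extension is not separable, there is a counterexample with finite-dimensional homology.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{descent}. If the extension is not separable, Mac Lane's criterion gives $\lambda_0,\dots,\lambda_s\in\kk$, linearly independent over $\kk^p$, and $a_1,\dots,a_s\in K$ with $\lambda_0=\sum_{i=1}^s\lambda_ia_i^p$. Take $s$ blocks of size $p$, with letters $u_{i,j}$, sharing only the letter $w$. Let $r$ consist of their polynomials \eqref{block} together with
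\begin{equation}\label{extra}
\lambda_0w^{p+2}+\sum_{i=1}^s\lambda_iu_{i,1}u_{i,p-1}.
\end{equation}
Over $K$, apply $\phi_{a_i}$ to the $i$th block. By Lemmas \ref{frobenius} and \ref{substitution}, $A(r)_K\cong A(r^0)_K$, which is formal.

Suppose that $A(r)$ were formal, and evaluate \eqref{extra} on the solution given by Lemma \ref{arc}. By Lemma \ref{frobenius}, the coefficient of $t^{p+2}$ yields $\lambda_0+\sum_i\lambda_i\beta_{u_{i,1}}^p=0$. This contradicts linear independence.
\end{proof}

For instance, if $p=2$ and $K=\kk(\sqrt\lambda)$ with $\lambda\notin\kk^2$, the polynomials are $wu-uw$ and $u^2+\lambda w^4$, and the homology has dimension $4$.

\begin{example}\label{phantom}
Over any field of characteristic $p$, take one block of size $p^i$ for each $i\geq1$, with letters $u_{i,j}$, sharing only $w$. Let $r$ consist of their polynomials \eqref{block} together with
\[u_{i,1}u_{i,p^i-1}+w^{p^i+2},\qquad i\geq1.\]
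Each word occurs in finitely many of them. Let $r^{(N)}$ be obtained by deleting the terms $w^{p^i+2}$ with $i\leq N$. Applying $\phi_1$ to the first $N$ blocks shows that $A(r^{(N)})\cong A(r)$. The operations $m_j$ of $E(r^{(N)})$ vanish for $2<j<p^{N+1}+2$. By Remark \ref{ainfinity}, $A(r)$ is $n$-formal for every finite $n$.

However, $A(r)$ is not formal. Otherwise Lemmas \ref{arc} and \ref{frobenius} would give $\beta_{u_{i,1}}^{p^i}=-1$ for all $i$, whereas almost all $\beta_x$ are zero. Thus $\omega_n(A(r))$ vanishes for all finite $n$, and $\omega_\infty(A(r))$ does not. By Theorem \ref{complete}(1), the indeterminacy $I_n(H_*(A(r)))$ is non-zero for infinitely many $n$.
\end{example}

\end{document}
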